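# Optimal model checks for the local volatility under microstructure noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion with unknown local variance $\sigma^2(x)$ is observed with additive noise at $n$ points of a fixed time interval. We determine the smallest $L^2$ distance from a parametric model at which a $\beta$-Hölder alternative can be detected. For every regular parametric model the minimax rate is $n^{-\beta/(4\beta+1)}$ if $\beta\ge3/4$, $(\sqrt n\log n)^{-\beta/2}$ if $1/2\le\beta<3/4$, and $n^{-3\beta/(8\beta+8)}$ if $\beta<1/2$. The first rate is that of regression with $\sqrt n$ observations. The second reflects the limited spatial resolution of noisy data. In the third regime, features far below this resolution are detected through the fourth moment of pre-averaged increments, and we prove that no procedure does better.

**Keywords:** goodness-of-fit test; homogenization; local volatility; microstructure noise; minimax separation rate; pre-averaging

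## 1. Introduction

Many classical models for prices and interest rates specify the volatility as a function of the current state, up to a few parameters. Tests of such specifications were developed by Aït-Sahalia [1], Li [15] and Dette and Podolskij [8], among others. At high frequencies the observations contain microstructure noise, for which these procedures were not designed. Vetter and Dette [21] used pre-averaging (Podolskij and Vetter [18], Jacod *et al.* [14]) to construct tests that remain consistent. Their test process converges at the rate $n^{-1/4}$, which is the parametric rate of Gloter and Jacod [9]. This leaves a basic question open: how small can a misspecification of unknown shape be and still be detected?

The available answers treat the volatility as a function of time. Reiß [19] proved that, for a smooth deterministic volatility, the noisy experiment is asymptotically a Gaussian regression with about $\sqrt n$ observations. Estimation rates were obtained by Munk and Schmidt-Hieber [17] and Hoffmann *et al.* [12]. The test of Bull [5] detects semimartingale discrepancies of size $n^{-1/8}\sqrt{\log n}$ in the supremum norm under noise, but does not use the fact that a local volatility repeats its values when the path revisits a level. Brutsche and Riepl [4] found sharp rates for testing constancy of a deterministic volatility without noise. They name state-dependent alternatives and general parametric hypotheses as directions for further research. To our knowledge, no minimax separation rate is known for a state-dependent volatility under noise.

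An example shows the difficulty. Suppose that we test for constant volatility, while $\mathrm dX_t=\sigma(X_t)\,\mathrm dW_t$ with
$$\sigma^2(x)=\frac1{1+a\cos(x/\lambda)}. \tag{1.1}$$
This function has a bounded $\beta$-Hölder norm if $a\asymp\lambda^\beta$, and its distance from the constants is of order $a$. Itô's formula for $2a\lambda^2\cos(X_t/\lambda)$ gives $\int_0^t(\sigma^2(X_s)-1)\,\mathrm ds=O_P(a\lambda)$. The integrated discrepancy estimated in [21] therefore drops below its estimation error once $a\ll n^{-\beta/(4\beta+4)}$. The analogy with regression suggests that much smaller alternatives, of size $n^{-\beta/(4\beta+1)}$, should be detectable (Ingster and Suslina [13]). We show that the minimax rate is
$$\rho_n=\begin{cases} n^{-\beta/(4\beta+1)}, & \beta\ge 3/4,\\ (\sqrt n\,\log n)^{-\beta/2}, & 1/2\le\beta<3/4,\\ n^{-3\beta/(8\beta+8)}, & 0<\beta<1/2.\end{cases} \tag{1.2}$$
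Thus the analogy is correct exactly for $\beta\ge3/4$; see Table 1.

**Table 1.** Exponents $s$ of the rates $n^{-s}$, without logarithmic factors

| $\beta$ | 1/4 | 1/2 | 2/3 | 1 | 2 |
|---|---|---|---|---|---|
| Limit of the integrated discrepancy in (1.1) | 1/20 | 1/12 | 1/10 | 1/8 | 1/6 |
| Regression analogy | 1/8 | 1/6 | 2/11 | 1/5 | 2/9 |
| Minimax rate (1.2) | 3/40 | 1/8 | 1/6 | 1/5 | 2/9 |

The two transitions have an intuitive explanation. The latent state can be located only up to an error of order $n^{-1/4}$, so the position of finer oscillations is lost. This produces the second line of (1.2). However, such oscillations also make the quadratic variation fluctuate, and the resulting excess kurtosis is visible without locating the state. For $\beta<1/2$ this effect dominates and produces the third line. It is known in homogenization theory and in physics that fourth-order corrections of this kind have a definite sign (Conca *et al.* [7], Alexandre *et al.* [2]). We prove a version for a single nonstationary path, and show that it gives the limit of detection.

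Sections 2 and 3 describe the testing problem and the assumptions. In Section 4 we construct a test attaining (1.2), and Section 5 contains the matching lower bound. The proofs are given in the Appendix.

## 2. Testing parametric hypotheses against Hölder alternatives

We consider the model
$$X_t=X_0+\int_0^tb_s\,\mathrm ds+\int_0^t\sigma(X_s)\,\mathrm dW_s,\qquad Z_{i/n}=X_{i/n}+U_i,\quad i=0,\dots,n, \tag{2.1}$$
and write $v=\sigma^2$. For $\beta>0$, let $j_0$ be the largest integer smaller than $\beta$. The class $\mathcal H(\beta,K)$ consists of all $v:\mathbb R\to[1/K,K]$ with $\|v^{(j)}\|_\infty\le K$ for $1\le j\le j_0$ and
$$|v^{(j_0)}(x)-v^{(j_0)}(y)|\le K|x-y|^{\beta-j_0}.$$
Fix a nondegenerate compact interval $J$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(J)$. For a given family $\mathcal V$ of variance functions we test
$$H_0:\ v\in\mathcal V\qquad\text{against}\qquad H_1(\rho):\ v\in\mathcal H(\beta,K),\quad\inf_{u\in\mathcal V}\|v-u\|\ge\rho .$$

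Nothing can be learned about levels that the path does not visit. As in the estimation theory of Hoffmann [11], we therefore count errors of the second kind only on a suitable event. We use
$$A=\{J^+\subset X([0,1])\},$$
where $J^+$ is a fixed compact interval containing $J$ in its interior.

## 3. Assumptions and definitions

We impose the following conditions.

**(D)** The drift is predictable with $|b_t|\le K$. The law of $X_0$ is arbitrary.

**(U)** The $U_i$ are i.i.d., centered and independent of $(X,W,b)$, and $E\exp(U_i^2/K)\le2$. Their law and their variance $\omega^2$ are unknown.

**(V)** $\mathcal V$ is a nonempty subset of $\mathcal H(\beta,K/2)\cap\mathcal H(1,K/2)$, and $\|u-u'\|_{\rm Lip}\le K\|u-u'\|$ for all $u,u'\in\mathcal V$.

Here $\|\cdot\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant. For large $K$, the inequality in (V) holds for linear hypotheses $u=\sum_j\theta_j\sigma_j^2$ with bounded Lipschitz functions $\sigma^2_j$ that are linearly independent on $J$. It also holds for nonlinear families with
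$$\|u_\theta-u_{\theta'}\|_{\rm Lip}\le C|\theta-\theta'|\quad\text{and}\quad\|u_\theta-u_{\theta'}\|\ge c|\theta-\theta'|.$$
We do not treat volatilities that depend explicitly on time.

Set $m_n=\lfloor\sqrt n\rfloor$, $h=m_n/n$, $\psi_n=(2m_n^2+1)/(3m_n^2)$ and $\bar Z_j=m_n^{-1}\sum_{l=1}^{m_n}Z_{(jm_n+l)/n}$. The $k$th block is $(t_k,t_{k+1}]$, where $t_k=3kh$. Sums over $k$ run from $1$ to $\lfloor1/(3h)\rfloor-1$. The first third of a block is used to estimate the state, and the remainder to form an increment:
$$\hat X_k=\bar Z_{3k},\qquad Y_k=\frac{\bar Z_{3k+2}-\bar Z_{3k+1}}{\sqrt{\psi_nh}}=\int w_k(s)\,\mathrm dX_s+\bar U_k .$$
The step function $w_k$ is supported in $(t_k+h,t_{k+1}]$ and satisfies $\int w_k^2=1$. The noise term $\bar U_k$ is symmetric with variance $\nu=2\omega^2/(m_n\psi_nh)$. We obtain $\hat\nu$ by replacing $\omega^2$ with $(2n)^{-1}\sum_i(Z_{i/n}-Z_{(i-1)/n})^2$, so that $\hat\nu-\nu=O_P(h)$. Finally, for a function $g$ we put
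$$R_k(g)=\int w_k^2(s)\,g(X_s)\,\mathrm ds .$$

## 4. A rate-optimal goodness-of-fit test

Our test combines two statistics. The first is a kernel $U$-statistic in the spirit of Zheng [22] and Li [15]. Let $\varphi_\lambda$ be the $N(0,\lambda^2)$ density, where $\sqrt h\le\lambda\le1$, and set $f_k(x)=\varphi_\lambda(x-\hat X_k)$. Define
$$S_\lambda(u)=9h^2\sum_{k\ne l}\langle f_k,f_l\rangle\{Y_k^2-\hat\nu-u(\hat X_k)\}\{Y_l^2-\hat\nu-u(\hat X_l)\}.$$
Under the null hypothesis it is of order $\tau^2$, where $\tau=h^{1/2}\lambda^{-1/4}$.

The second statistic measures excess kurtosis:
$$Q(u)=3h\sum_k\Big[Y_k^4-6Y_k^2\{\hat\nu+u(\hat X_k)\}+3\{\hat\nu+u(\hat X_k)\}^2\Big].$$
Although $v(X)$ is driven by the same Brownian motion as $X$, this statistic behaves as if the two were independent. A time reversal argument in the manner of Lyons and Zheng [16] will give
$$Q(u)=9h\sum_k\{R_k(v)-u(X_{t_k})\}^2+O_P(\sqrt h). \tag{4.1}$$
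Hence the contributions of different oscillations of $v$ cannot cancel.

We choose $\lambda=\max(h^{2/(4\beta+1)},\sqrt h)$ and reject $H_0$ if
$$\inf_{u\in\mathcal V}\max\big\{S_\lambda(u)/\tau^2,\ Q(u)/\sqrt h\big\}>z. \tag{4.2}$$

**Theorem 1.** *Assume (D), (U) and (V), and let $\gamma\in(0,1)$. There are constants $z$ and $C$ such that, for all large $n$, the test (4.2) satisfies*
$$\sup_{H_0}P(\text{reject})\le\gamma\qquad\text{and}\qquad\sup_{H_1(C\rho_n)}P(\{\text{accept}\}\cap A)\le\gamma .$$
*The suprema extend over all admissible drifts, initial laws and noise distributions.*

The critical value $z$ comes from moment bounds and depends only on $\gamma$, $K$ and $J$. We do not attempt an exact calibration or sharp constants.

For $\beta\le3/4$ the test does not depend on $\beta$. To remove the dependence altogether, take $\lambda=\sqrt h$ in (4.2) and add to the maximum the terms $S_\lambda(u)/(\tau^2\log n)$ for all $\lambda=2^j\sqrt h\le1$. The proof shows that this single test attains $\rho_n$ for $\beta\le3/4$ and $\rho_n\sqrt{\log n}$ for $\beta>3/4$.

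## 5. Lower bounds

No test improves on Theorem 1, even if the null function, the starting point and the noise distribution are known. Let $P_v$ be the law of the data when $b=0$, $X_0=x_0$ and $U_i\sim N(0,\omega^2)$, with $\omega>0$ fixed.

**Theorem 2.** *Assume (V), and let $u\in\mathcal V$ and $\gamma\in(0,1)$. There is $c>0$ such that, for all large $n$, every test satisfies*
$$\inf_{v\in H_1(c\rho_n)}P_v(\text{reject})\le P_u(\text{reject})+\gamma .$$

The restriction to $A$ in Theorem 1 does not affect the comparison. By a time change, $P_v(A)\ge p_0>0$ for all $v\in\mathcal H(\beta,K)$. The sum of the two errors in Theorem 1 is therefore at least $p_0-\gamma$ at distance $c\rho_n$, for every test. Hence $\rho_n$ is the minimax separation rate.

For $\beta<3/4$, Theorem 2 follows from a homogenization result in total variation.

**Theorem 3.** *Let $u\in\mathcal H(1,K/2)$, $0<\delta\le1/4$ and $v(x)=u(x)/\{1+a\cos(x/\lambda)\}$. There are constants $c_0,C>0$ such that, uniformly in $0\le a\le n^{-\delta}$ and $0<\lambda^2\le c_0/(\sqrt n\log n)$,*
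$$\|P_v-P_u\|_{TV}\le C\,a^2\lambda^2n^{3/4}+o(1).$$

The quantity $a^2\lambda^2n^{3/4}$ is also the signal-to-noise ratio in (4.1). Below the resolution limit, therefore, the data contain no information of larger order than the kurtosis.

## Appendix A: Proof of Theorem 1

Constants $c,C$ may change from line to line, and all $O_P$ bounds are uniform over the model. By Girsanov's theorem, the law of $(X,U)$ has a density with bounded second moment with respect to the driftless law. We may therefore assume $b=0$. We condition on $X_0$, and $\mathcal F_t$ contains the path and the noise up to time $t$. We work on $\Omega_0=\{|\hat\nu-\nu|\le\sqrt h\}$, whose probability tends to one.

Write $E_y$ for the expectation when $X_0=y$. Put $\mu(\mathrm dy)=\mathrm dy/v(y)$ and $E_\mu=\int E_y\,\mu(\mathrm dy)$. The semigroup $\mathcal P_t=e^{t\mathcal L}$ of $X$ is symmetric on $L^2(\mu)$, with Dirichlet form $\frac12\int f'^2\,\mathrm dx$. Nash's inequality (see Carlen *et al.* [6]) gives
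$$E_y|f(X_t)|\le Ct^{-1/2}\int|f| . \tag{A.1}$$
Let $L$ be the local time of $X$ at time 1. The occupation formula and Tanaka's formula give
$$\int_0^1f(X_t)\,\mathrm dt=\int fL\,\mathrm d\mu,\qquad EL(x)^2\le C,\qquad E|L(x)-L(y)|^2\le C|x-y|. \tag{A.2}$$

Fix a compact interval $J'$ inside the interior of $J^+$ that contains $J$ in its interior. On $A$, the function $L$ dominates the local time of the Dambis–Dubins–Schwarz Brownian motion during its first crossing of $J^+$. By the Ray–Knight theorem (Revuz and Yor [20], Chapter XI), the latter is positive on $J'$, and its law does not depend on $v$. Hence
$$\sup P\big(A\cap\{\inf\nolimits_{J'}L<\ell\}\big)\to0\qquad\text{as }\ell\downarrow0. \tag{A.3}$$

We start with two auxiliary results. The spectral argument in the first is related to Altmeyer and Chorowski [3].

**Lemma 1.** *Let $\Phi_k$ be a fixed function of the path on $[t_k,t_{k+1}]$ and the noise in block $k$. Then*
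$$E\Big|3h\sum_k\Phi_k-\int E_y[\Phi_0]\,L(y)\,\mu(\mathrm dy)\Big|^2\le Ch\int E_y[\Phi_0^2]\,\mathrm dy .$$

*Proof.* Let $f(y)=E_y\Phi_0$ and $q=\phi(-3h\mathcal L)f$, where $\phi(x)=(1-e^{-x})^{-1}-x^{-1}\in[1/2,1]$. Then
$$f-(3h)^{-1}\int_0^{3h}\mathcal P_sf\,\mathrm ds=q-\mathcal P_{3h}q,\qquad\int q^2\,\mathrm d\mu\le\int f^2\,\mathrm d\mu .$$
It follows that $3h\Phi_k-\int_{t_k}^{t_{k+1}}f(X_t)\,\mathrm dt$ equals $3h\{q(X_{t_k})-q(X_{t_{k+1}})\}$ plus a martingale difference. By (A.1), this difference has variance at most $Ch^2t_k^{-1/2}\int E_y\Phi_0^2\,\mathrm dy$, and $\sum_kt_k^{-1/2}\le C/h$. The telescoping terms and the two uncovered time intervals are also controlled by (A.1). The claim follows from (A.2). ∎

**Lemma 2.** *Let $g$ be a difference of two elements of $\mathcal H(\beta,K)$, let $\epsilon\in(0,1]$ and $\lambda\le\epsilon|J|$. There is a function $G$ with $\|G\|\le C\epsilon\|g\|+C_\epsilon\lambda^\beta$ and*
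$$|g(x+y)-g(x)|\le G(x)(1+|y|/\lambda)^\beta,\qquad x\in J,\ y\in\mathbb R .$$

*Proof.* By Taylor's formula we may take $G=\sum_{1\le j<\beta}\lambda^j|g^{(j)}|+C\lambda^\beta$. Split $J$ into intervals with length of order $\ell=\lambda/\epsilon$, and compare $g$ with a Taylor polynomial on each of them. Equivalence of norms on polynomials gives $\ell^j\|g^{(j)}\|\le C(\|g\|+\ell^\beta)$. ∎

Below we write $g_u=v-u$, $r_u=\|g_u\|$ and
$$\varepsilon_k=Y_k^2-\nu-R_k(v),\qquad\zeta_k=1+h^{-1/2}\Big(\sup_{t_k\le s\le t_{k+1}}|X_s-X_{t_k}|+|\hat X_k-X_{t_k}|\Big).$$
Given $\mathcal F_{t_k+h}$, the variable $\varepsilon_k$ is centered and has bounded moments of all orders. Given $\mathcal F_{t_k}$, the variable $\zeta_k$ is uniformly sub-Gaussian.

### A.1. The fourth-moment statistic

**Lemma 3.** *The expansion (4.1) holds uniformly in $u\in\mathcal V$. If $\beta<1/2$, then uniformly in $u\in\mathcal V$,*
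$$Q(u)\ge c\,\inf\nolimits_{J'}L\cdot\min\big(r_u^2,\ r_u^{2+2/\beta}/h\big)-O_P(\sqrt h).$$

*Proof.* Replacing $\hat\nu$ by $\nu$ costs $O_P(h)$. The $k$th summand of $Q(u)$ then equals
$$\{Y_k^4-6\nu Y_k^2+3\nu^2-3R_k(v)^2\}-6u(\hat X_k)\varepsilon_k+3\{R_k(v)-u(\hat X_k)\}^2. \tag{A.4}$$
In the last term we may replace $u(\hat X_k)$ by $u(X_{t_k})$, with an error of at most $C\sqrt h\zeta_k$.

For the middle term write $u(\hat X_k)=u(X_0)+\int_{X_0}^{\hat X_k}u'(y)\,\mathrm dy$. For each $y$, the indicator that $y$ lies between $X_0$ and $\hat X_k$ is $\mathcal F_{t_k+h}$-measurable. Therefore
$$E\sup_u\Big|3h\sum_ku(\hat X_k)\varepsilon_k\Big|\le C\sqrt h\Big(1+\int\max_kP(|\hat X_k-X_0|\ge|y|)^{1/2}\,\mathrm dy\Big)\le C\sqrt h .$$

It remains to treat the first term of (A.4). Let $M_k(s)=\int_{t_k}^sw_k\,\mathrm dX$, and let $[M_k](s)$ be its quadratic variation. Given $X$, the variable $Y_k^4-6\nu Y_k^2+3\nu^2$ has mean $M_k(t_{k+1})^4+O(h)$, because the fourth cumulant of $\bar U_k$ is $O(h)$. The conditionally centered parts are independent and contribute $O_P(\sqrt h)$. By Itô's formula, $M_k(t_{k+1})^4-3R_k(v)^2$ is a martingale difference with bounded variance plus $6B_k$, where
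$$B_k=\int\{M_k(s)^2-[M_k](s)\}\,w_k^2(s)\,v(X_s)\,\mathrm ds .$$

Under $E_\mu$, and given $(X_t)_{t\ge s}$, the reversed path $(X_{s-r})_{r}$ is a copy of the diffusion started at $X_s$. Since $w_k$ is a deterministic step function, $-M_k(s)$ is a stochastic integral along the reversed path with quadratic variation $[M_k](s)$. Thus, given $(X_t)_{t\ge t_{k+1}}$, the variable $B_k$ is centered and has bounded variance under $E_\mu$.

Let $\Sigma_j$ be the sum of the $B_k$ with $2^j\le k<2^{j+1}$, and let $s_j\le1$ be the end of the last block in this sum. We apply (A.1) at time $t_{2^j}$ and then use the orthogonality of reversed martingale differences. With $x_0$ denoting the actual starting point,
$$E\big[\Sigma_j^21\{|X_{s_j}-x_0|\le D\}\big]\le C(2^jh)^{-1/2}E_\mu\big[\Sigma_j^21\{|X_{s_j}-x_0|\le D\}\big]\le CD\,(2^j/h)^{1/2}.$$
The square roots sum to at most $C\sqrt{D/h}$ over $2^j\le1/h$. Since $\sup_t|X_t-x_0|=O_P(1)$, we obtain $h\sum_kB_k=O_P(\sqrt h)$. This proves (4.1).

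For the second claim, keep only the summands of (4.1) with $X_{t_k}\in J'$ and expand the square. Each resulting term has the form $\phi(X_{t_k})\Phi_k$. Here $\phi\in\{1,u,u^2\}$ is Lipschitz, while $\Phi_k$ is bounded and does not depend on $u$. Write $\phi$ as an integral of $\phi'$, and apply Lemma 1 to $\Phi_k$ and to each $1\{X_{t_k}>y\}\Phi_k$, $y\in J'$. Since $|R_0(u)-u(X_0)|\le C\sqrt h\zeta_0$, we get, uniformly in $u$,
$$Q(u)\ge\inf\nolimits_{J'}L\cdot\int_{J'}E_y[R_0(g_u)^2]\,\mu(\mathrm dy)-O_P(\sqrt h).$$

Let $\chi$ be a Lipschitz function with $1_J\le\chi\le1_{J'}$, and put $g=\chi g_u$. We have $E_\mu\sup_{s\le3h}|\chi(X_s)-\chi(X_0)|^2\le Ch$. Hence the last integral is at least $\frac12E_\mu R_0(g)^2-Ch$.

Because $w_0^2\ge c/h$ on an interval of length $h$, we have $\iint w_0^2(s)w_0^2(s')e^{-x|s-s'|}\,\mathrm ds\,\mathrm ds'\ge c/(1+hx)$ for $x\ge0$. The spectral theorem and the Cauchy–Schwarz inequality give, for every $f\in H^1(\mathbb R)$,
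$$E_\mu R_0(g)^2\ge c\int g\,(1-h\mathcal L)^{-1}g\,\mathrm d\mu\ge c\,\frac{(\int gf\,\mathrm d\mu)^2}{\int f^2\,\mathrm d\mu+h\int f'^2\,\mathrm dx}.$$
Take $f=g*\varphi_\ell$ with $\ell=(c'r_u)^{1/\beta}$. In the norm of $L^2(\mathbb R)$ we have $\|f-g\|_2\le C\ell^\beta$, $\|f'\|_2\le\|g\|_2/\ell$ and $\|g\|_2\ge r_u$. For small $c'$, the ratio is therefore at least $cr_u^2/(1+h/\ell^2)$. ∎

### A.2. The kernel statistic

The signal of $S_\lambda$ is described by the deterministic operator
$$\mathcal Kg(x)=\int E_y[f_0(x)R_0(g)]\,\mu(\mathrm dy).$$
Put $\zeta_k(x)=\zeta_k+|x-X_{t_k}|/\lambda$. Since $\lambda\ge\sqrt h$ and $\varphi_1$ decays rapidly, we have for all $p,q,j$
$$\big(E_y|f_0(x)\zeta_0(x)^q|^p\big)^{1/p}\le C\lambda^{-1}(1+|x-y|/\lambda)^{-j}. \tag{A.5}$$
Moreover $c\le\mathcal K1\le C$. The lower bound holds because $|\hat X_0-y|\le C\lambda$ with probability at least $1/2$.

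**Lemma 4.** *(a) If $v\in\mathcal V$, then $E[|S_\lambda(v)|1_{\Omega_0}]\le C\tau^2$.*

*(b) Suppose that $\inf_ur_u>0$ and $\lambda\le|J|$, and put $\bar r_u=r_u+\lambda^\beta$. Then, uniformly in $u\in\mathcal V$,*
$$S_\lambda(u)\ge\tfrac12\|L\,\mathcal Kg_u\|^2-O_P(\lambda\bar r_u^2+\tau\bar r_u+\tau^2).$$

*Proof.* Write $Y_k^2-\hat\nu-u(\hat X_k)=\varepsilon_k+d_k(u)$. On $\Omega_0$ we have $|d_k(u)|\le C$ and $|d_k(u)-R_k(g_u)|\le C\sqrt h\zeta_k$. With $\mathcal N=3h\sum_kf_k\varepsilon_k$ and $\mathcal M_u=3h\sum_kf_kd_k(u)$,
$$S_\lambda(u)=\|\mathcal M_u\|^2+2\langle\mathcal M_u,\mathcal N\rangle+S^0-D_u,$$
where
$$S^0=9h^2\sum_{k\ne l}\langle f_k,f_l\rangle\varepsilon_k\varepsilon_l,\qquad D_u=9h^2\sum_k\|f_k\|^2d_k(u)\{2\varepsilon_k+d_k(u)\}.$$
Let $\hat L=3h\sum_kf_k$ and $\Xi(x)=3h\sum_kf_k(x)\zeta_k(x)^{\beta+1}(1+|\varepsilon_k|)$. Lemma 1 and (A.5) give $E\hat L(x)^2\le E\,\Xi(x)^2\le C$.

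Let $\mathcal N^*(x)$ be the maximal modulus of the partial sums of $\mathcal N(x)$. By Burkholder's inequality, $E\mathcal N^*(x)^4\le C(h/\lambda)^2$. Jensen's inequality gives $\langle s,f_k\rangle^2\le\int_Js^2f_k$ for any function $s$. Since $S^0$ is a martingale in the larger of its two indices, we obtain, for deterministic $s$,
$$E(S^0)^2\le Ch\int_JE[\mathcal N^{*2}\hat L]\le C\tau^4,\qquad E\|\mathcal N\|^2\le Ch/\lambda,\qquad E\langle s,\mathcal N\rangle^2\le Ch\|s\|^2. \tag{A.6}$$
We also use $\|f_k\|^2\le C\lambda^{-1}\int_Jf_k$.

In case (a) we may take $\beta=1$ in the definition of $\Xi$. Then $|\mathcal M_v|\le C\sqrt h\,\Xi$ and $|D_v|\le Ch^{3/2}\lambda^{-1}\int_J\Xi$. Together with (A.6), this proves (a).

For (b), choose $u_*\in\mathcal V$ with $r_{u_*}\le2\inf_ur_u$. Write $g_u=g_*+\delta_u$ with $g_*=v-u_*$. By (V), $\|\delta_u\|_{\rm Lip}\le Cr_u$. Lemma 2 provides $G_*$ with $\|G_*\|\le C\bar r_u$ and $|R_k(g_*)|\le G_*(x)\zeta_k(x)^\beta$ for all $x\in J$. Hence
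$$|D_u|\le C\frac h\lambda\int_J(G_*+r_u+\sqrt h)\,\Xi=O_P(\tau\bar r_u+\tau^2).$$

Next, apply Lemma 1 for each $x$ to $f_k(x)R_k(g_*)$ and to $f_k(x)$. Then replace $L(y)$ by $L(x)$, using (A.2) and (A.5). As $h/\lambda\le\lambda$, this gives
$$E\Big|3h\sum_kf_k(x)R_k(g_*)-L(x)\mathcal Kg_*(x)\Big|^2\le C\lambda G_*(x)^2,\qquad E|\hat L(x)-L(x)\mathcal K1(x)|^2\le C\lambda .$$
Furthermore, $|R_k(\delta_u)-\delta_u(x)|\le C\lambda r_u\zeta_k(x)$. Therefore, in $L^2(J)$ and uniformly in $u$,
$$\mathcal M_u=L\,\mathcal Kg_*+L\delta_u\,\mathcal K1+O_P(\sqrt\lambda\,\bar r_u+\sqrt h)=L\,\mathcal Kg_u+O_P(\sqrt\lambda\,\bar r_u+\sqrt h). \tag{A.7}$$
This yields the required lower bound for $\|\mathcal M_u\|^2$. By (A.6), the remainder in (A.7) contributes $O_P(\tau\bar r_u+\tau^2)$ to $\langle\mathcal M_u,\mathcal N\rangle$.

We have $\|\mathcal Kg_*\|\le C\bar r_u$, so it remains to show for deterministic $s$ that
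$$\sup_{\|\delta\|_{\rm Lip}\le1}|\langle L\delta s,\mathcal N\rangle|=O_P(\tau\|s\|).$$
This needs an argument because $L$ is not independent of $\mathcal N$. Split $J$ into at most $C\lambda^{-1/2}$ intervals $J_i$ of length at most $\sqrt\lambda$. On $J_i$, replace $L\delta$ by its value at a fixed point $x_i\in J_i$. By (A.2), this changes $L\delta s$ by $O_P(\lambda^{1/4}\|s\|)$ in norm, and hence the inner product by $O_P(\tau\|s\|)$. Finally, (A.6) gives
$$E\sum_iL(x_i)|\langle s1_{J_i},\mathcal N\rangle|\le C\sqrt h\sum_i\|s1_{J_i}\|\le C\tau\|s\|.\qquad∎$$

**Lemma 5.** *Let $g=g_u$ and $r=\|g\|$. The following holds for small $\lambda$.*

*(a) There is $C_0$ such that $r\ge C_0\lambda^\beta$ implies $\|\mathcal Kg\|\ge cr$.*

*(b) Let $\lambda=\sqrt h$, $1/2\le\beta<3/4$ and $0<\delta<1/20$. There is $C_1$ such that $C_1\{h/\log(1/h)\}^{\beta/2}\le r\le C_0h^{\beta/2}$ implies $\|\mathcal Kg\|\ge h^\delta r$.*

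*Proof.* Lemma 2 and (A.5) give $|\mathcal Kg-g\,\mathcal K1|\le CG$ on $J$. Choosing $\epsilon$ small proves (a).

For (b), let $\mathcal K_q$ be the operator belonging to the constant variance $q\in[1/K,K]$. It is the convolution
$$\mathcal K_qg(x)=q^{-1}\int w_0^2(s)\,Eg\big(x+\sqrt{h+q\theta_s}\,N-\bar U\big)\,\mathrm ds .$$
Here $0\le\theta_s\le3h$, the variable $N$ is standard normal, and $\bar U$ is an independent average of $m_n$ noise variables. We have $|Ee^{\mathrm i\xi\bar U}|\ge\{1-\omega^2\xi^2/(2m_n^2)\}^{m_n}$ for $|\xi|\le cm_n$. In this range the Fourier multiplier of $\mathcal K_q$ therefore has modulus at least $ce^{-Ch\xi^2}$.

We first freeze the coefficient. Under $E_y$, the $L^p$ norm of $\sup_{s\le3h}|X_s-y-\sigma(x)W_s|$ is at most $Ch^{(1+\beta)/2}(1+|x-y|/\lambda)^\beta$. Replacing $X$ by $y+\sigma(x)W$ and $\mu(\mathrm dy)$ by $\mathrm dy/v(x)$ gives
$$|\mathcal Kg(x)-\mathcal K_{v(x)}g(x)|\le Ch^{\beta/2}|g(x)|+Ch^{\beta(1+\beta)/2}.$$

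Now put $\ell=h^{2/5}$, $z_i=i\ell$ and $\chi_i(x)=\cos\{\pi(x-z_i)/(2\ell)\}1\{|x-z_i|\le\ell\}$. Keep the indices with $[z_i-2\ell,z_i+2\ell]\subset J$. Then $\sum_i\chi_i^2\le1$, with equality on $J$ except within $3\ell$ of its endpoints. Replacing $v(x)$ by $v(z_i)$, and moving $\chi_i$ inside the convolution, produces errors of order
$$(\ell^{\beta^2}+\sqrt h/\ell)(|g(x)|+h^{\beta/2})$$
for $|x-z_i|\le2\ell$, with Gaussian tails outside. Consequently,
$$\sum_i\|\chi_i\mathcal Kg-\mathcal K_{v(z_i)}(\chi_ig)\|_{L^2(\mathbb R)}^2\le Ch^{\beta+1/5}. \tag{A.8}$$

Hölder continuity implies $\sup_J|g|\le Cr^{2\beta/(2\beta+1)}$. The part of $r^2$ lost near the endpoints is thus at most $Cr^2\ell r^{-2/(2\beta+1)}$. This is $o(r^2)$, since $\beta/(2\beta+1)<3/10$.

For $B\ge1/\ell$, the total $L^2$ mass of the $\chi_ig$ at frequencies above $B$ is at most
$$C\sum_i\sup_{|y|\le1/B}\|(\chi_ig)(\cdot+y)-\chi_ig\|_{L^2(\mathbb R)}^2\le CB^{-2\beta}+Cr^2(B\ell)^{-2}.$$
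With $B=(C'/r)^{1/\beta}$ and $C'$ large, this is at most $r^2/4$. Now (A.8) and Plancherel's identity yield
$$\|\mathcal Kg\|^2\ge ce^{-ChB^2}r^2-Ch^{\beta+1/5}.$$
Since $hB^2\le(C'/C_1)^{2/\beta}\log(1/h)$, the claim follows for large $C_1$. ∎

### A.3. End of the proof

Under $H_0$ take $u=v$ in (4.2). Since $|R_k(v)-v(X_{t_k})|\le C\sqrt h\zeta_k$, the expansion (4.1) and Lemma 4(a) give the level for large $z$.

Under $H_1(C\rho_n)$ we discard an event of small probability. By (A.3) we may then assume that $\inf_{J'}L$ is bounded below on $A$, and that all $O_P$ bounds hold with fixed constants. Every $u\in\mathcal V$ satisfies $r_u\ge C\rho_n$.

- If $\beta\ge3/4$, then $\tau=\lambda^\beta\asymp\rho_n$. Lemmas 4(b) and 5(a) give $S_\lambda(u)\ge cr_u^2>z\tau^2$ for large $C$.
- If $1/2\le\beta<3/4$, then $\tau=h^{3/8}$ and $\bar r_u\le r_u\log(1/h)$. Lemma 5 with $\delta=(3/8-\beta/2)/4$ gives $\|\mathcal Kg_u\|^2\ge h^{2\delta}r_u^2$. This exceeds $\tau^2$ and all remainders in Lemma 4(b) by a power of $1/h$.
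- If $\beta<1/2$, then $\rho_n^{2+2/\beta}/h\asymp\sqrt h\ll\rho_n^2$. Lemma 3 gives $Q(u)>z\sqrt h$ for large $C$.

For the version that does not use $\beta$, the level follows from Lemma 4(a) and a union bound over $O(\log n)$ bandwidths. The first case above then applies with $r_u\ge C\rho_n\sqrt{\log n}$. ∎

## Appendix B: Proof of Theorems 2 and 3

Put $T=\sqrt n/\omega$ and $\Delta=T/n$, and replace $X_t$ by $\sqrt T X_{t/T}$. The time horizon is now $T$, and we observe
$$Z_l=X_{t_l}+\Delta^{-1/2}\varepsilon_l,\qquad t_l=l\Delta,$$
with independent standard normal $\varepsilon_l$. Note that $T\Delta=\omega^{-2}$. The rescaled null function, again called $u$, has Lipschitz constant at most $KT^{-1/2}$. A wavelength $\lambda$ becomes $\eta=\lambda\sqrt T$. We write $\mathrm{KL}$ for the Kullback–Leibler divergence.

### B.1. Proof of Theorem 3

Let $m(x)=1+a\cos(x/\eta)$ and $v=u/m$, and write $P$ for the corresponding law. We construct a law $\mathbb Q$ of the data, not depending on $(a,\eta)$, such that
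$$\mathrm{KL}(P_v\,|\,\mathbb Q)\le CTa^4\eta^4+o(1). \tag{B.1}$$
Since $a=0$ is allowed, Theorem 3 then follows from Pinsker's inequality and the triangle inequality.

We write $x\prec y$ for $x\le C(\log T)^Cy$. A term is called negligible if it is $O(T^{-j})$ for every $j$. By assumption, $a+T^{-1/2}\le CT^{-2\delta}$.

**A frozen filter.** Fix $i$ with $t=t_i>\log^2T+3$, and put $Z=(Z_0,\dots,Z_{i-1})$. All estimates will be uniform in $i$. Let $t_*=t_{i_*}$ be the last grid point before $t-\log^2T$. Let $\hat x$ be the average of the $Z_l$ with $t_*-1<t_l\le t_*$, and put $\bar u=u(\hat x)$.

Define $p>0$ by $p^2=\bar u(1+p\Delta)$, and set $\varrho=1/(1+p\Delta)$. The stationary Kalman filter for a Brownian motion with variance $\bar u$, and its normalized innovations, are
$$\hat X_{i_*+1}=\hat x,\qquad\hat X_{l+1}=\varrho\hat X_l+(1-\varrho)Z_l,\qquad I_l=\sqrt{\varrho\Delta}\,(Z_l-\hat X_l).$$
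For $s\in[t_*,t)$ let $l(s)$ be the first index with $t_l>s$. Put $e_s=X_s-\hat X_{l(s)}$ and $e=X_t-\hat X_i$.

Adding one to the path after time $s$ adds $d_s=\varrho^{i-l(s)}$ to $e$. It adds the vector $b_s$, with entries $\sqrt{\varrho\Delta}\,\varrho^{l-l(s)}1\{l\ge l(s)\}$, to $I=(I_l)_{i_*<l<i}$. For some constant $\kappa>0$ and small $\Delta$,
$$d_s\le Ce^{-2\kappa(t-s)},\qquad p|b_s|^2\le1/(1+\varrho)\le2/3 .$$

As in Lindeberg's method, we interpolate between two laws. Under $P^r$, the path follows the true dynamics up to time $r$ and is a Brownian motion with variance $\bar u$ afterwards. Thus $P^t$ agrees with $P$ up to time $t$. Under every $P^r$, the variables $e$, $e_s$ and $b_s^\top I$ are uniformly sub-Gaussian, because the filter weights are geometric and $v$ is bounded.

Under $P^r$, write $e=e_rd_r+\tilde e$ and $(I_l)_{l\ge l(r)}=e_rb_r+\tilde I$. Given $\mathcal F_r$, the pair $(\tilde e,\tilde I)$ is centered Gaussian, with a law depending only on $\bar u$ and $r$. To identify this law, suppose that $e_r$ were $N(0,p_r)$, with $p_r=p-\bar u(t_{l(r)}-r)$. The filter would then be exact: the innovations would be standard normal, and $e\sim N(0,p)$ would be independent of them. Subtracting the contribution of $e_r$ gives
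$$\Sigma_r:=\operatorname{Cov}\tilde I=\mathrm{Id}-p_rb_rb_r^\top\ge\tfrac13\mathrm{Id},\qquad\operatorname{Cov}(\tilde e,\tilde I)=-p_rd_rb_r,\qquad\operatorname{Var}\tilde e=p-p_rd_r^2 .$$
Hence, under $P^r$ and given $\mathcal F_r$ and $Z$,
$$e\sim N\big(d_r(e_r+N_0),\ p-O(d_r^2)\big),\qquad N_0=-p_rb_r^\top\Sigma_r^{-1}\tilde I. \tag{B.2}$$

We shall bound conditional expectations by duality. Let $G=G(Z)$ satisfy $|G|\le T$, and put $\|G\|_*=(EG^2)^{1/2}+T^{-1}$. Call a function $\phi(x,Z)$ *tame* if
$$|\phi|+|\partial_x\phi|\le(\Theta(Z)+|x-\hat x|)^C,$$
where each moment of $\Theta$ is $\prec1$ under all $P^r$.

**Lemma 6.** *For $r,s\in[t_*,t]$ and tame $\phi$ we have $(E^rG^2)^{1/2}\le2\|G\|_*$ and*
$$|E^r[\phi(X_s,Z)G]-E[\phi(X_s,Z)G]|\prec T^{-\delta}\|G\|_* .$$

*Proof.* Under $P$, let $D_s=\int_r^{r\vee s}(\sigma(X)-\sqrt{\bar u})\,\mathrm dW$. Every $L^q$ norm of $\sup_{s\le t}|D_s|$ is $\prec T^{-2\delta}$. Put
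$$\Gamma=\Delta\sum_{l<i}D_{t_l}^2,\qquad\Lambda=\exp\Big(-\sqrt\Delta\sum_{l<i}D_{t_l}\varepsilon_l-\Gamma/2\Big).$$
Under $\Lambda\cdot P$, the pair $(X-D,Z)$ has the law that $(X,Z)$ has under $P^r$. Given $X$ and $\mathcal F_{t_*}$, the variable $\log\Lambda$ is $N(-\Gamma/2,\Gamma)$ under $P$ and $N(\Gamma/2,\Gamma)$ under $\Lambda\cdot P$. So $|\Lambda-1|\le T^{-\delta}$ outside an event that is negligible under both measures. Both claims now follow from the Cauchy–Schwarz inequality. ∎

Let $F(x_{i_*+1},\dots,x_i)$ be the expectation of $eG(Z)$ given $\mathcal F_{t_*}$ and $X_{t_l}=x_l$, $i_*<l\le i$. Since the noise is Gaussian, $F$ is smooth and its derivatives grow at most linearly. Put $\partial_s=\sum_{l:\,t_l>s}\partial/\partial x_l$. Inside expectations, $F$ and its derivatives are evaluated along the path.

**Lemma 7.** *Let $t_*\le r\le s_1,\dots,s_k\le\tau<t$, and let $\psi$ be a function of $X_r$ and $\bar u$. With $A_k=C^{k+1}\sqrt{k!}$,*
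$$|E^r[\psi\,\partial_{s_1}\cdots\partial_{s_k}F]|\le A_k\,e^{-2\kappa(t-\tau)}(E\psi^8)^{1/8}\|G\|_* .$$
*Moreover, $E^\tau[\psi\,\partial_\tau^2F]=d_\tau E^\tau[\psi\,\pi_\tau(e_\tau,b_\tau^\top I)\,G]$. Here $\pi_\tau$ is a cubic polynomial whose coefficients are bounded and depend only on $\bar u$ and $\tau$.*

*Proof.* The derivative is generated by adding $\sum_j\theta_j1_{(s_j,\infty)}$ to the path and differentiating at $\theta=0$. This shifts $e$ by $\sum_j\theta_jd_{s_j}$ and $I$ by $\sum_j\theta_jb_{s_j}$. Replace $e$ by its conditional mean (B.2), and absorb the shift of $\tilde I$ into its Gaussian density. We obtain $E^r[\psi\,\Pi\,G]$ with
$$\Pi=d_r(e_r+N_0):\!N_1\cdots N_k\!:+\sum_jd_j':\!\prod_{l\ne j,\ l\ge1}N_l\!: .$$
Here $N_j=b_{s_j}^\top\Sigma_r^{-1}\tilde I$ and $d_j'=d_{s_j}+d_rp_rb_r^\top\Sigma_r^{-1}b_{s_j}$, and colons denote Wick products.

The $N_j$ have bounded variances. By hypercontractivity, a Wick product of $k$ of them has $L^4$ norm at most $C^k\sqrt{k!}$. Hölder's inequality and Lemma 6 give the bound. The last claim follows because $\Sigma_\tau^{-1}b_\tau$ is a bounded multiple of $b_\tau$. ∎

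The next lemma is the core of the proof.

**Lemma 8.** *There is a function $C_i(Z)$ with $|C_i|\le1$, not depending on $(a,\eta)$, such that, in $L^2(P)$,*
$$\|E[e\mid Z]-C_i\|_2\le Ca^2\eta^2+o(T^{-1/2}),\qquad\|E[(e-C_i)^2-p\mid Z]\|_2=o(1).$$

*Proof. Step 1: an interpolation identity.* Put $u_1=u-\bar u$ and $\alpha=T^{-1/2}\log T$. Then $(Eu_1(X_r)^8)^{1/8}\le C\alpha$ for $r\in[t_*,t]$.

Let $\mathcal P_s$ be the semigroup generated by $\frac{\bar u}{2m}\partial_x^2$. For a smooth $2\pi\eta$-periodic function $f$ put $|f|=\|f\|_\infty+\eta\|f'\|_\infty$. Call $f$ *centered* if $fm$ has mean zero over a period. For centered $f$,
$$|\mathcal P_sf|\le Ce^{-cs/\eta^2}|f|,\qquad|(\mathcal P_sf)'|\le Cs^{-1/2}e^{-cs/\eta^2}|f|. \tag{B.3}$$
After scaling to $\eta=1$, these are the standard spectral gap and gradient estimates on the circle. They are uniform in $a\le1/2$ and $\bar u$.

Let $H$ be $F$ or one of its derivatives, and let $H_r$ be its expectation under $P^r$ given $\mathcal F_{t_*}$ and the path up to time $r$. Between grid points, $H_r$ solves the backward heat equation with variance $\bar u$ in the variable $X_r$. Under $P$ it therefore satisfies
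$$\mathrm dH_r=(\partial_rH)_r\,\mathrm dX_r+\tfrac12(v(X_r)-\bar u)(\partial_r^2H)_r\,\mathrm dr .$$
Put $f_r=\mathcal P_{s-r}f$. Itô's formula for $f_r(X_r)H_r$ gives
$$E^s[f(X_s)H]=E^{t_*}[f_{t_*}(X_{t_*})H]+\int_{t_*}^sE^r\Big[\frac{\bar u+u_1}mf_r'\,\partial_rH+\frac{v-\bar u}2f_r\,\partial_r^2H+\frac{u_1}{2m}f_r''\,H\Big]\mathrm dr, \tag{B.4}$$
where the coefficients are evaluated at $X_r$. The essential point is that $\bar uf_r'/m$ is again centered, so that (B.4) can be iterated.

*Step 2: iteration.* Fix $\tau\in[(t_*+t)/2,t)$. Let $B_k$ be the smallest constant such that
$$|E^s[f(X_s)\,\partial_{s_1}\cdots\partial_{s_k}F]|\le B_k\,e^{\kappa(\tau-s)}e^{-2\kappa(t-\tau)}\|G\|_*$$
for all $t_*\le s\le s_j\le\tau$ and all centered $f$ with $|f|\le1$. We allow $f$ to depend on $\bar u$. By Lemma 7, $B_k\le A_k$.

By (B.3), the integrals of $|f_r'|$, $|f_r|$ and $\|f_r''\|_\infty$ against $e^{\kappa(s-r)}\mathrm dr$ are at most $C\eta$, $C\eta^2$ and $C$, respectively. In (B.4) we bound the term containing $\bar uf_r'/m$ by means of $B_{k+1}$, and all other terms by Lemma 7. The initial term contributes at most $Ce^{-\kappa(\tau-t_*)}A_k\le\alpha A_k$. Thus
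$$B_k\le C\eta B_{k+1}+C(a\eta^2+\alpha)A_{k+2}.$$
Iterate this $\lceil\log T\rceil$ times, starting at $k=2$. If $c_0$ is small, then $(C\eta)^jA_{j+4}\le Ce^{-j}$ for $j\le\lceil\log T\rceil$. We conclude that
$$B_2\le C(a\eta^2+\alpha). \tag{B.5}$$

*Step 3: the conditional mean.* The identity (B.4) with $f=1$ reads
$$E[eG]=E^{t_*}F+\frac12\int_{t_*}^tE^\tau[(v(X_\tau)-\bar u)\,\partial_\tau^2F]\,\mathrm d\tau .$$
By Lemma 7, the first term and the integral over $\tau<(t_*+t)/2$ are negligible. In the remaining integral write
$$v-\bar u=\bar u(1/m-1)+u_1(1/m-1)+u_1 .$$
The first summand is centered and has norm at most $Ca$. By (B.5) it contributes at most $Ca(a\eta^2+\alpha)\|G\|_*$. By Lemma 7 the second contributes at most $Ca\alpha\|G\|_*$.

For the third summand, Lemma 7 gives
$$E^\tau[u_1(X_\tau)\,\partial_\tau^2F]=T^{-1/2}d_\tau E^\tau[\phi_\tau(X_\tau,Z)G],$$
where $\phi_\tau=\sqrt T\,u_1\pi_\tau$ is tame. By Lemma 6 we may replace $E^\tau$ by $E^{t_*}$.

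Under $P^{t_*}$ and given $\mathcal F_{t_*}$ and $Z$, the variable $e_\tau$ is Gaussian, with a bounded variance depending only on $\bar u$ and $\tau$. To compute its mean, put $d'=\varrho^{l(\tau)-l(t_*)}$. The comparison with the exact filter shows that the conditional covariance of $e_\tau$ and $I$ given $\mathcal F_{t_*}$ is $k_\tau=p_\tau b_\tau-p_{t_*}d'b_{t_*}$. The mean is therefore
$$k_\tau^\top\Sigma_{t_*}^{-1}I+\big(d'-k_\tau^\top\Sigma_{t_*}^{-1}b_{t_*}\big)e_{t_*}.$$
Since $b_\tau^\top b_{t_*}=d'|b_\tau|^2$, the coefficient of $e_{t_*}$ is $O(d')$, which is negligible. Drop this term and integrate $\phi_\tau$ against the resulting Gaussian law. This defines a tame function $\bar\phi_\tau(Z)$ that does not depend on $(a,\eta)$. A second application of Lemma 6 gives
$$|E^\tau[\phi_\tau(X_\tau,Z)G]-E[\bar\phi_\tau G]|\prec T^{-\delta}\|G\|_* .$$

Let $C_i$ be $\frac12T^{-1/2}\int_{(t_*+t)/2}^td_\tau\bar\phi_\tau\,\mathrm d\tau$, truncated to $[-1,1]$. All its $L^q$ norms are $\prec T^{-1/2}$, so the effect of the truncation is negligible. We have shown that
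$$|E[(e-C_i)G]|\le\{Ca^2\eta^2+o(T^{-1/2})\}\|G\|_* .$$
Choose for $G$ the function $E[e\mid Z]-C_i$ truncated to $[-T,T]$. The truncation changes it by $O(1/T)$ in $L^2$, and the first claim follows.

By (B.2) with $r=t_*$ and Lemma 6, we have $|E[(e^2-p)G]|\prec T^{-\delta}\|G\|_*$. The same duality argument gives the second claim. ∎

**Construction of $\mathbb Q$.** For the observations with $t_i\le\log^2T+3$, let $\mathbb Q$ agree with $P_u$. Drive the two diffusions by the same Brownian motion. By Gronwall's lemma their mean squared distance at time $s\le T$ is at most $Ca^2s$. These observations therefore contribute at most $Ca^2\log^4T=o(1)$ to the divergence.

For later $i$, let $\mathbb Q$ make $\sqrt{\varrho\Delta}(Z_i-\hat X_i-C_i)$ standard normal given $Z$. Under $P$ this variable equals $\sqrt{1-\varrho}\,y+\sqrt\varrho\,\varepsilon_i$, where $y=(e-C_i)/\sqrt p$. Its conditional $\chi^2$ divergence from the standard normal law is
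$$\sum_{j\ge1}\frac{(1-\varrho)^j}{j!}\,E[\mathrm{He}_j(y)\mid Z]^2 ,$$
where $\mathrm{He}_j$ are the Hermite polynomials.

We have $1-\varrho\le C\Delta$. Mehler's formula gives $\sum_js^j\mathrm{He}_j(y)^2/j!\le Ce^{sy^2}$ for small fixed $s$, and $y$ is sub-Gaussian. The terms with $j\ge3$ thus have expectation $O(\Delta^3)$. By Lemma 8, the expected divergence at step $i$ is at most
$$C\Delta\{a^4\eta^4+o(1/T)\}+o(\Delta^2).$$
There are at most $T/\Delta$ steps, and $T\Delta$ is constant. The chain rule gives (B.1). ∎

### B.2. Proof of Theorem 2

We first describe the alternatives in the original scale. In all cases $a=c_1\lambda^\beta$, with a small constant $c_1$.

- For $\beta<3/4$, let $v=u/(1+af)$ with $f(x)=\cos(x/\lambda)$. We take $\lambda=n^{-3/(8\beta+8)}$ if $\beta<1/2$, and $\lambda^2=c_0/(\sqrt n\log n)$ otherwise.
- For $\beta\ge3/4$, let $\lambda=T^{-2/(4\beta+1)}$ and $v=v_\xi=u(1+af)^2$ with $f=f_\xi=\sum_{j=1}^M\xi_j\psi_j$ and $\xi_j=\pm1$. Here $\psi_j(x)=\psi((x-x_j)/\lambda)$, where $\psi\ne0$ is smooth, is supported in $[-1/2,1/2]$ and has integral zero. The $x_j$ are equally spaced at distance $\lambda$, all supports lie in $J$, and $M\asymp1/\lambda$.

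For small $c_1$ we have $v\in\mathcal H(\beta,K)$ and $a\asymp c_1\rho_n$. Moreover, $|\langle v-u,f\rangle|\ge ca$, while $|\langle g,f\rangle|\le C\lambda\|g\|_{\rm Lip}$ for every Lipschitz function $g$. If $u'\in\mathcal V$ and $\|v-u'\|\le a$, then (V) gives $\|u-u'\|_{\rm Lip}\le Ca$. Hence $|\langle v-u',f\rangle|\ge(c-C\lambda)a$. This shows that $v\in H_1(ca)$.

For $\beta<3/4$ we have $a^2\lambda^2n^{3/4}\le c_1^2$, and Theorem 3 completes the proof.

Now let $\beta\ge3/4$, and return to the rescaled model. There $\eta\ge1$ and $a\le T^{-3/8}$. We show that the uniform mixture of the $P_{v_\xi}$ is within $Cc_1^2+o(1)$ of $P_u$ in total variation.

*Step 1: reduction to a change of drift.* We use a coupling with a restoring drift, a device familiar from ergodic theory (Hairer *et al.* [10]). Let $\sigma_0=\sqrt u$ and $\sigma_\xi=\sqrt{v_\xi}$, and solve
$$\mathrm dX=\sigma_\xi(X)\,\mathrm dW,\qquad\mathrm dB=\sigma_0(B)\,\mathrm dW+D\,\mathrm dt,\qquad D=X-B,\qquad B_0=X_0 .$$
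Put $V_l=\varepsilon_l+\sqrt\Delta D_{t_l}$. Then $Z_l=B_{t_l}+\Delta^{-1/2}V_l$, so it suffices to compare the laws $\mathbb Q_\xi$ of $(B,V)$. Under the null law $\mathbb Q_0$ we have $D=0$.

Define
$$D_t^j=a\int_0^te^{-(t-s)}\psi_j(B_s)\,\mathrm dB_s,\qquad D'=\sum_j\xi_jD^j .$$
Let $\mathbb Q_\xi'$ be the law of $(B,V)$ when $D'$ takes the place of $D$ in the drift of $B$ and in the definition of $V$. Under $\mathbb Q_\xi$,
$$\mathrm dD=\{\sigma_\xi(X)-\sigma_0(B)\}\,\mathrm dW-D\,\mathrm dt,$$
$$\mathrm d(D-D')=\{\sigma_\xi(X)-\sigma_\xi(B)\}\,\mathrm dW-af_\xi(B)D\,\mathrm dt-(D-D')\,\mathrm dt .$$
The Lipschitz constant of $\sigma_\xi$ is at most $C(a+T^{-1/2})$. It follows that $ED_t^2\le Ca^2$ and $E(D_t-D_t')^2\le Ca^2(a^2+1/T)$. By Girsanov's theorem,
$$\mathrm{KL}(\mathbb Q_\xi\,|\,\mathbb Q_\xi')\le CTa^2(a^2+1/T)\to0 .$$

*Step 2: the mixture.* We have $\mathrm d\mathbb Q'_\xi/\mathrm d\mathbb Q_0=\exp(\xi^\top S-\xi^\top\Gamma\xi/2)$, where
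$$S_j=\int_0^T\frac{D^j}{u(B)}\,\mathrm dB+\sqrt\Delta\sum_lD^j_{t_l}V_l,\qquad\Gamma_{jk}=\int_0^T\frac{D^jD^k}{u(B)}\,\mathrm dt+\Delta\sum_lD^j_{t_l}D^k_{t_l}.$$
This is a true density, since (B.7) below shows that $D'$ grows at most linearly in the path. From now on expectations refer to $\mathbb Q_0$.

Apply Jensen's inequality under the product measure on signs that is proportional to $e^{\xi^\top S}$. The logarithm of the mixture density is then at least
$$\sum_j\Big(\log\cosh S_j-\frac12\Gamma_{jj}\Big)-\frac12\sum_{j\ne k}\Gamma_{jk}\tanh S_j\tanh S_k .$$
We use $\log\cosh x\ge x^2/2-x^4/12$, $ES_j^2=E\Gamma_{jj}$ and $ES_j^4\le CE\Gamma_{jj}^2$. Suppose that
$$(E\Gamma_{jk}^2)^{1/2}\le Ca^2\eta\sqrt T\,(1+|j-k|)^{-2}. \tag{B.6}$$
Then the divergence of $\mathbb Q_0$ from the mixture is at most $CMa^4\eta^2T\le Ca^4\lambda T^2=Cc_1^4$. Pinsker's inequality proves the theorem.

*Step 3: proof of (B.6).* For integers $l\ge0$ put
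$$O_l=1+\sup_{l\le s\le l+1}|B_s-B_l|,\qquad Y_l^j=O_l\,1\{|B_l-x_j|\le\eta O_l\}.$$
Apply Itô's formula to a primitive of $\psi_j$. Since $\eta\ge1$, this gives $|\int_l^s\psi_j(B)\,\mathrm dB|\le CY_l^j$ for $s\in[l,l+1]$. Summing over $l$ and integrating by parts, we find
$$|D_t^j|\le Ca\sum_{l\le t}e^{-(t-l)}Y_l^j,\qquad|\Gamma_{jk}|\le Ca^2\sum_{l,l'\le T}e^{-|l-l'|}Y_l^jY_{l'}^k. \tag{B.7}$$

Fix $r\ge0$. Put $R_l=O_l+\dots+O_{l+r}$ and $k_j(x)=(1+|x-x_j|/\eta)^{-2}$. If $Y_l^jY_{l+r}^k\ne0$, then $|B_l-x_j|\le\eta R_l$ and $|j-k|\le3R_l$. Hence
$$Y_l^jY_{l+r}^k\le CR_l^6\,k_j(B_l)\,(1+|j-k|)^{-2}.$$
By (A.1) and the Markov property, $E\{\sum_{l\le T}k_j(B_l)\}^2\le C\eta^2T$.

Split $R_l^6$ into its conditional mean given $\mathcal F_l$, which is at most $C(1+r)^6$, and a centered remainder. After multiplication by $k_j(B_l)$, remainders whose indices differ by more than $r$ are orthogonal. Therefore the $L^2$ norm of $\sum_{l\le T}R_l^6k_j(B_l)$ is at most $C(1+r)^7\eta\sqrt T$. Summing against $e^{-r}$ in (B.7) proves (B.6). ∎
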